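\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[comma]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\let\phi\varphi
\newcommand{\E}{\mathrm{E}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\scG}{\mathcal{G}}
\newcommand{\scP}{\mathcal{P}}

\begin{document}

\title{Elicitability by Elementary Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal pays an analyst for his opinion about a parameter that she never
observes, using the outcome of a statistical experiment to settle the payment.
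Azrieli, Chambers, Healy, and Lambert characterize what she can learn in this
way, and extend the analysis to multiple observations and to covariates. We give
short, self-contained proofs of their three theorems for arbitrary standard Borel
spaces. The characterization follows from letting the analyst pick the favorable
bets on a list. The theorem on multiple observations, first proved by
Hahn--Banach separation in a weak topology, follows from one explicit reweighting
of two beliefs. The theorem on covariates follows because a countable sample
almost surely misses a null set.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Picture a buyer who wants a supplier's honest opinion of the defect rate
$\theta$ of a production line. She will never see $\theta$. She can, however,
inspect a few items after the supplier has spoken, and tie his pay to what she
finds. Which features of his belief about $\theta$ can she give him a strict
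incentive to disclose?

Suppose she inspects one item. For each rational price between 0 and 1, she can
offer him a small quantity of tickets that pay 1 if the item is defective. He
wants the tickets priced below his mean of $\theta$ and does not want those
priced above it, so his purchases disclose that mean. She can learn nothing else,
because two suppliers with the same mean value every contract alike. If she
inspects two items, she can also sell tickets on the event that both are
defective, and these disclose his mean of $\theta^2$.

\citet{achl}, henceforth ACHL, establish the general form of these observations
in three theorems. The basic one says that the elicitable information is exactly
the information contained in the analyst's predicted distribution of the data.
The second says that elicitable means can be multiplied: if the mean of
$g_i(\theta)$ can be elicited from the $i$th of several independent observations,
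then the mean of $\prod_i g_i(\theta)$ can be elicited from all of them together.
The third says that one observation with a random covariate elicits whatever is
determined, with positive probability, by the information attached to a countable
sample of covariate values.

Our purpose is to prove these theorems more simply. For the first, we apply the
buyer's argument as it stands to a general outcome space, so that no scoring rule
is needed. For the second, where the original proof is hardest and the saving is
largest, we replace all of the functional analysis with a two-line construction.
Given beliefs $p$ and $q$ that assign the same mean to a function $h$ with
$|h|\le 1$, the measures
\[
\frac{1+h}{2}\,p+\frac{1-h}{2}\,q
\qquad\text{and}\qquad
\frac{1-h}{2}\,p+\frac{1+h}{2}\,q
\]
are again beliefs, and their difference is $h\cdot(p-q)$. Applying the hypothesis
of the theorem to such a pair, once per observation, completes the proof. For the
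third, we argue directly on pairs of beliefs and build no further mechanism.

After a review of earlier work, Section~\ref{sec:model} sets out the definitions.
Section~\ref{sec:information} states the theorems, explains each argument, and
compares it with the original. Complete proofs are collected in
Appendix~\ref{appx:proofs}.

\subsection*{Related Literature}

The model and all three theorems are due to ACHL, whose proofs are the only
earlier ones we know. We keep two ingredients of their proof of the first
theorem: the reason why nothing beyond the outcome distribution can be elicited,
and the use of countably many events that determine a distribution. Their
comparison of experiments, taken further by \citet{xia}, is not revisited here.

The substance of the first theorem is that a distribution on a standard Borel
space can be elicited from one draw. ACHL do this by averaging the quadratic
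scores of \citet{brier}. One could instead embed the space measurably in the real
line and use the score of \citet{matheson}. One could also use the score of a
characteristic kernel \citep{steinwart}; \citet[Example 5.7]{ramdas} constructs
such a kernel on every standard Borel space. These two routes require,
respectively, an embedding theorem and a Hilbert space construction. The price
list we use is an old device. It goes back to \citet{bdm} and, for probabilities,
to \citet{savage}; see also \citet{schervish} and \citet{karni}.
\citet{healy} explains such mechanisms as lists of binary choices, and
\citet{chambers} elicit complex beliefs by combining many simple decision
problems.

The second theorem has relatives in mathematical statistics.
\citet{teicher67} shows that identifiability of mixtures passes to product
families, and \citet{landers} show that completeness does (see also
\citealp{kagan}). Working on one factor at a time is the usual method for results
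of this kind, and we borrow it. Here, however, the factors share a parameter and
only one mean need be identified from each. Finally, ACHL already write a signed
measure of total mass zero as a multiple of a difference of beliefs, using the
Jordan decomposition. The reweighting displayed above is an explicit substitute
for that step.

\section{Model}
\label{sec:model}

We work in the framework of ACHL. An analyst (he) holds a belief
$p\in\Delta(\Theta)$ about a parameter $\theta\in\Theta$. A principal (she)
observes the outcome $y$ of an \emph{experiment} $(Y,\pi)$, where $\pi$ is a
Markov kernel from $\Theta$ to $Y$. All parameter, outcome, and covariate spaces
are standard Borel, that is, Polish spaces with their Borel sets. To an analyst
with belief $p$, the law of $y$ is the \emph{mean outcome distribution}
\[
\lambda_p(A)=\int_\Theta \pi(A|\theta)\,p(\de\theta).
\]
The symbol $\E_p$ denotes his expectation. It integrates functions of $\theta$
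against $p$ and functions of $y$ against $\lambda_p$.

A (direct) \emph{mechanism} $\phi:\Delta(\Theta)\times Y\to\R$ pays $\phi(q,y)$
when the report is $q$ and the outcome is $y$; its expected payoffs are understood
to exist. It is \emph{incentive compatible} if
$\E_p[\phi(p,y)]\ge\E_p[\phi(q,y)]$ for all beliefs $p$ and $q$. What the
principal hopes to learn is described by a partition $\scP$ of $\Delta(\Theta)$,
called an \emph{information partition}.

\begin{definition}
The partition $\scP$ is \emph{elicitable} with $(Y,\pi)$ if some incentive
compatible mechanism satisfies $\E_p[\phi(p,y)]>\E_p[\phi(q,y)]$ for all $p$ and
$q$ in different cells of $\scP$.
\end{definition}

Write $\scG$ for the bounded measurable real functions on $\Theta$. Two beliefs
\emph{agree on} $g\in\scG$ if they give $g(\theta)$ the same mean. The \emph{mean
of $g(\theta)$ is elicitable} if the partition into classes of beliefs that agree
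on $g$ is elicitable.

Besides the basic properties of the integral, including Tonelli's theorem, the
proofs use one textbook fact: two probability measures that coincide on a class
of sets closed under finite intersections coincide on the $\sigma$-algebra it
generates \citep[Theorem 3.3]{billingsley}. Fix a countable base $\scB$ for the
topology of $Y$, enlarged to contain its finite intersections. It generates the
Borel sets, so
\begin{equation}
\label{eq:base}
\text{two distributions on $Y$ that coincide on $\scB$ are equal.}
\end{equation}

\section{Elicitable Information}
\label{sec:information}

We start with a single experiment $(Y,\pi)$. Let $\scP^\star$ be the partition
that puts $p$ and $q$ in one cell exactly when $\lambda_p=\lambda_q$. Comparisons
of partitions are weak throughout.

\begin{theorem}[ACHL, Theorem 1]
\label{thm:baseline}
The information partitions elicitable with $(Y,\pi)$ are exactly those coarser
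than $\scP^\star$.
\end{theorem}

Analysts who predict the outcome identically rank all reports identically, which
gives one direction. For the other, the principal lists a ticket for every event
in $\scB$ and every rational price in $[0,1]$, and sells the analyst those that
are favorable according to his report. His expected payoff is then a subseries of
a fixed series. A truthful report selects exactly the positive terms, and no
selection can do better.

The theorem reduces every question of elicitability to a test on pairs of
beliefs: $\scP$ is elicitable if and only if any two beliefs with the same mean
outcome distribution share a cell of $\scP$. We obtain the other two theorems by
running this test.

\subsection{Data from Several Observations}

Given experiments $(Y_1,\pi_1),\dots,(Y_n,\pi_n)$ with a common parameter space,
their \emph{product} draws one outcome from each, independently given $\theta$.
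Its outcome space is $Y_1\times\cdots\times Y_n$, and its kernel gives the
rectangle $A_1\times\cdots\times A_n$ the probability
$\prod_i\pi_i(A_i|\theta)$.

\begin{theorem}[ACHL, Theorem 2]
\label{thm:multiple}
Let $g_1,\dots,g_n\in\scG$, and suppose that for each $i$ the mean of
$g_i(\theta)$ is elicitable with $(Y_i,\pi_i)$. Then the mean of
$g_1(\theta)\cdots g_n(\theta)$ is elicitable with the product experiment.
\end{theorem}

If each $g_i(\theta)$ had a bounded unbiased estimator, we could multiply the
estimators, as the buyer does with her two items. The next example shows why the
general case needs another idea.

\begin{example}[An elicitable mean with no unbiased estimator]
Let $y$ be Poisson with mean $\theta\in(0,\infty)$. A mixture of Poisson laws
determines its mixing distribution \citep{teicher61}, so the mean of every
$g\in\scG$ is elicitable. If $w(y)$ is integrable for every $\theta$, then its
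expectation $e^{-\theta}\sum_k w(k)\theta^k/k!$ is continuous in $\theta$. Hence
the indicator of $\{\theta\le 1\}$ has no unbiased estimator.
\end{example}

ACHL meet this difficulty by approximating each $g_i$, in a weak topology, by
functions that do have unbiased estimators. We leave $g_i$ alone and change the
beliefs. Take $n=2$. Two beliefs that predict the data identically agree on every
function $\pi_1(A_1|\cdot)\,\pi_2(A_2|\cdot)$. Absorbing the second factor into
the beliefs by reweighting, we find that they agree on $g_1\,\pi_2(A_2|\cdot)$.
Absorbing $g_1$ instead, we find that they agree on $g_1g_2$.

\subsection{Data with Random Covariates}

Now a covariate $x\in X$ is drawn from a known distribution $\mu$, an outcome $y$
is drawn from an experiment $(Y,\pi_x)$, and the principal sees both. Here
$\pi_x(\cdot|\theta)$ is a Markov kernel from $X\times\Theta$ to
$Y$.\footnote{ACHL explicitly ask for measurability in $x$ and in $\theta$
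separately, and their proof then exchanges the two integrals. We make the same
exchange and state the usual condition that permits it.
Section~\ref{subsubsec:measurability} shows that some such condition has to be
read into the theorem.} The resulting \emph{mixture experiment}
$(X\times Y,\pi)$ is given by
\[
\pi(A\times B|\theta)=\int_A\pi_x(B|\theta)\,\mu(\de x).
\]
For each $x$, let $\scP(x)$ be a partition elicitable with $(Y,\pi_x)$. The
\emph{join} of a family of partitions is their coarsest common refinement.

\begin{theorem}[ACHL, Theorem 3]
\label{thm:covariates}
Let $(x_i)$ be a finite or infinite sequence of independent draws from $\mu$, and
let $\scP_0$ be an information partition. If the join of the partitions
$\scP(x_i)$ refines $\scP_0$ with positive probability, then $\scP_0$ is
elicitable with the mixture experiment.
\end{theorem}

Two beliefs that predict $(x,y)$ identically also predict $y$ identically at
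almost every value of $x$, and so, almost surely, at every sampled value. One
sample that has this property and whose join refines $\scP_0$ is enough to place
the two beliefs in the same cell of $\scP_0$.

\subsection{Discussion}

\subsubsection{On What Is Simplified}

ACHL prove Theorem~\ref{thm:baseline} by building a countable algebra of events,
paying the Brier score of a randomly chosen event, and averaging out the
randomization. Our proof needs no scoring rule: incentive compatibility is read
off the signs of the terms of a series, and strictness is the density of the
rationals. Their proof is already short, however, and both proofs rest on a
countable determining family of events, so we claim only a modest gain at this
step.

Their proof of Theorem~\ref{thm:multiple} pairs $\scG$ with the finite signed
measures on $\Theta$ and identifies the weakly continuous linear functionals. It
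then uses separation in locally convex spaces and the Jordan decomposition to
describe the functions with elicitable means as a weak closure. A second lemma
shows that a product of weak closures lies in the weak closure of the products.
None of these steps is needed here. Their place is taken by
Lemma~\ref{lem:substitution}, whose proof checks that two explicit measures have
mass one and subtracts one from the other.

Their proof of Theorem~\ref{thm:covariates} chooses a mechanism for each
covariate value, assembles these into one mechanism, and bounds the loss from
misreporting by the integral of a weighted series over the space of samples. Ours
uses only that an event of positive probability meets every event of probability
one. In particular, it does not require a choice of mechanisms that is measurable
in $x$.

\subsubsection{On Measurability in the Covariate}
\label{subsubsec:measurability}

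The following remark is not used in the proofs. It explains our reading of the
definition of a mixture. \emph{Under the continuum hypothesis,
Theorem~\ref{thm:covariates} fails if $\pi_x(B|\theta)$ is only required to be
measurable in $x$ and in $\theta$ separately.}

Let $\Theta$ be the set of horizontal and vertical unit segments in the square
$Q=[0,1]^2$, viewed as two copies of $[0,1]$. Let $Y$ be the disjoint union of
$\Theta$ and $Q$, and let $\mu$ be uniform on $X=[0,1]$. Index both $X$ and
$\Theta$ by the countable ordinals, and let $C_x$ consist of the parameters whose
index is at most that of $x$. Each $C_x$ is countable, and each $\theta$ lies in
$C_x$ for all but countably many $x$. Let $(Y,\pi_x)$ draw a uniform point of the
segment $\theta$ if $\theta\in C_x$, and announce $\theta$ otherwise. With either
variable fixed, $\pi_x(B|\theta)$ equals a Borel function of the other outside a
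countable set, so it is separately measurable.

Under $(Y,\pi_x)$, the mean outcome distribution determines $p$. Its restriction
to $\Theta\setminus C_x$ is that of $p$, and for $\theta\in C_x$ it gives mass
$p(\{\theta\})$ to the corresponding segment of $Q$. We may therefore take
$\scP_0$ and every $\scP(x)$ to be the partition into singletons. Yet for each
$\theta$, the mixture just draws $x$ and an independent uniform point of the
segment $\theta$. The uniform belief over horizontal segments and the uniform
belief over vertical segments then predict the same data, so $\scP_0$ is not
elicitable.

\appendix

\section{Proofs of Section~\ref{sec:information}}
\label{appx:proofs}

\subsection{Proof of Theorem~\ref{thm:baseline}}

Let $\phi$ be incentive compatible and let $\lambda_p=\lambda_q$. Then
\[
\E_p[\phi(q,y)]=\E_q[\phi(q,y)]\ge\E_q[\phi(p,y)]=\E_p[\phi(p,y)],
\]
so $p$ and $q$ share a cell of any partition that $\phi$ elicits. Every
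elicitable partition is thus coarser than $\scP^\star$.

Conversely, enumerate as $b_1,b_2,\dots$ the functions $\one_B-r$ with
$B\in\scB$ and $r\in[0,1]$ rational, and set
\[
\phi(q,y)=\sum_{k\,:\,\E_q[b_k]>0}2^{-k}\,b_k(y).
\]
Since $|b_k|\le1$, we may integrate term by term:
\[
\E_p[\phi(q,y)]=\sum_{k\,:\,\E_q[b_k]>0}2^{-k}\,\E_p[b_k].
\]
The report $q=p$ selects exactly the positive terms of
$\sum_k2^{-k}\,\E_p[b_k]$, so $\phi$ is incentive compatible. If
$\lambda_p\ne\lambda_q$, then by \eqref{eq:base} there are $B\in\scB$ and a
rational $r$ strictly between $\lambda_p(B)$ and $\lambda_q(B)$. The means of
$\one_B-r$ under $p$ and $q$ have strictly opposite signs. The report $q$
therefore omits a positive term or selects a negative one, and
$\E_p[\phi(q,y)]<\E_p[\phi(p,y)]$. Hence $\phi$ elicits $\scP^\star$ and every
coarser partition. \qed

\subsection{Proof of Theorem~\ref{thm:multiple}}

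\begin{lemma}
\label{lem:substitution}
Let $g,h\in\scG$, and let the mean of $g(\theta)$ be elicitable with $(Y,\pi)$.
If two beliefs $p$ and $q$ agree on $h\,\pi(A|\cdot)$ for every measurable
$A\subseteq Y$, then they agree on $hg$.
\end{lemma}

\begin{proof}
Rescale $h$ so that $|h|\le1$, and define nonnegative measures on $\Theta$ by
\[
\de p'=\frac{1+h}{2}\,\de p+\frac{1-h}{2}\,\de q,
\qquad
\de q'=\frac{1-h}{2}\,\de p+\frac{1+h}{2}\,\de q.
\]
Taking $A=Y$ gives $\E_p[h]=\E_q[h]$, so $p'$ and $q'$ have mass one. For every
$f\in\scG$,
\[
\E_{p'}[f]-\E_{q'}[f]=\E_p[hf]-\E_q[hf].
\]
With $f=\pi(A|\cdot)$, this identity gives $\lambda_{p'}=\lambda_{q'}$, so $p'$
and $q'$ agree on $g$ by Theorem~\ref{thm:baseline}. With $f=g$, it then shows
that $p$ and $q$ agree on $hg$.
\end{proof}

Let $p$ and $q$ have the same mean outcome distribution in the product
experiment. We show by induction on $j=0,\dots,n$ that they agree on
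\[
\prod_{i\le j}g_i\;\prod_{i>j}\pi_i(A_i|\cdot)
\]
for all measurable sets $A_i\subseteq Y_i$. For $j=0$, this says that they give
the rectangle $A_1\times\cdots\times A_n$ the same probability. To pass from
$j-1$ to $j$, apply Lemma~\ref{lem:substitution} to $(Y_j,\pi_j)$ with $g=g_j$
and $h=\prod_{i<j}g_i\,\prod_{i>j}\pi_i(A_i|\cdot)$. At $j=n$, the beliefs agree
on $g_1\cdots g_n$. By Theorem~\ref{thm:baseline}, the mean of this function is
elicitable with the product experiment. \qed

\subsection{Proof of Theorem~\ref{thm:covariates}}

Let $p$ and $q$ have the same mean outcome distribution in the mixture, and write
$\lambda_p^x$ and $\lambda_q^x$ for their mean outcome distributions in
$(Y,\pi_x)$. For $B\in\scB$ and measurable $A\subseteq X$, Tonelli's theorem
gives
\[
\int_A\lambda_p^x(B)\,\mu(\de x)
=\lambda_p(A\times B)
=\lambda_q(A\times B)
=\int_A\lambda_q^x(B)\,\mu(\de x).
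\]
As $A$ is arbitrary, $\lambda_p^x(B)=\lambda_q^x(B)$ for $\mu$-almost every $x$.
As $\scB$ is countable, \eqref{eq:base} yields a single $\mu$-null set $N$
outside which $\lambda_p^x=\lambda_q^x$. By Theorem~\ref{thm:baseline}, $p$ and
$q$ share a cell of $\scP(x)$ for every $x\notin N$.

The sample $(x_i)$ avoids $N$ with probability one, and its join refines
$\scP_0$ with positive probability, so some realization does both. For that
realization, $p$ and $q$ share a cell of every $\scP(x_i)$, hence of the join,
and hence of $\scP_0$. By Theorem~\ref{thm:baseline}, $\scP_0$ is elicitable with
the mixture. \qed

\end{document}
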